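\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\title[The optimal rate of ballistic transport]{The Optimal Rate of Ballistic Transport for Limit-periodic Schr\"odinger Operators in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

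\begin{document}

\begin{abstract}
We determine how quickly the asymptotic velocity is attained for continuum Schr\"odinger operators whose potentials are exponentially well approximated by periodic functions. Let $H$ be of exponential class $\eta$, for any $\eta>0$, and let $\psi\ne0$ have finite energy and finite second moment. We show that the rescaled Heisenberg position $\frac1tX_H(t)\psi$ has a limit $Q\psi\neq0$, and that
\[
\limsup_{t\to\infty}\frac{t}{\log t}\Big\|\frac1tX_H(t)\psi-Q\psi\Big\|^2\le\frac{\gamma}{\eta}\langle\psi,|Q|\psi\rangle
\]
for an explicit universal constant $\gamma\approx0.40$. For a generic potential in the class, equality holds for all these states, so both the rate and the constant are optimal. The corresponding sharp law is proved for stretched exponential and superexponential approximation as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $V:\R\to\R$ be bounded, and let
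\[
H=H_V:=-\frac{\dd^2}{\dd x^2}+V,\qquad \dom(H)=H^2(\R).
\]
We write $X$ for the position operator, $D=-i\frac{\dd}{\dd x}$ for the momentum operator, and $X_H(t):=e^{itH}Xe^{-itH}$. Our initial states are taken from
\[
\cD:=H^1(\R)\cap\dom(X),\qquad \|\psi\|_\cD^2:=\|\psi\|^2+\|D\psi\|^2+\|X\psi\|^2 .
\]
Already for $V=0$, this is the largest space on which $X$ and $X_H(t)$ are both defined. It is preserved by the evolution, and for $\psi\in\cD$ one has \cite{RadinSimon,AschKnauf}
\begin{equation}\label{eq:integral}
\frac1tX_H(t)\psi=\frac1tX\psi+A_V(t)\psi,\qquad A_V(t)\psi:=\frac1t\int_0^te^{irH}\,2D\,e^{-irH}\psi\,\dd r .
\end{equation}
A state $\psi$ exhibits \emph{strong ballistic transport} if it has a nonzero asymptotic velocity:
\begin{equation}\label{eq:strong}
\lim_{t\to\infty}\frac1tX_H(t)\psi=Q\psi,\qquad Q\psi\ne0 .
\end{equation}
The survey \cite{DMY} compares this with weaker notions. This paper is about the speed of the convergence in \eqref{eq:strong}.

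For periodic operators, \eqref{eq:strong} is due to Asch and Knauf \cite{AschKnauf} in the continuum, and to Damanik, Lukic and Yessen \cite{DLY} on the lattice. For quasi-periodic operators, see \cite{GeKachkovskiy}. Chen and Li \cite{ChenLi} recently derived ballistic growth of the moments from absolute continuity alone, for Jacobi matrices.

In the limit-periodic setting, $V$ is a uniform limit of continuous $p_n$-periodic functions $V_n$, with $p_{n+1}/p_n\in\{2,3,\dots\}$. One writes $H\in EC(\eta)$ if the approximants can be chosen so that
\[
e^{\eta p_{n+1}}\|V-V_n\|_\infty\to0,
\]
and $H\in EC(\infty)$ if this is possible for all $\eta>0$. Fillman \cite{Fillman} proved strong ballistic transport for Jacobi matrices under such a condition. The continuum result, which is our starting point, is due to Young \cite{Young}. It gives \eqref{eq:strong} when $H\in EC(\eta)$, $\eta$ is large in terms of $\|V\|_\infty$, and $0\ne\psi\in H^2(\R)$ satisfies $|x|^s\psi,|x|^s\psi''\in L^2(\R)$ for some $s>2$. Its proof rests on an error bound of order $p^{3/2}e^{Cp}t^{-1/5}$ for $p$-periodic operators. Gomez Solis \cite{GomezSolis}, building on joint work with Han in the discrete setting, reached the same conclusion assuming
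\[
p_{n+1}^2e^{\eta p_n}\|V-V_n\|_\infty\to0,\qquad \eta>7\sqrt{2\|V\|_\infty}.
\]
Dispersive estimates for discrete operators of exponential class are proved in \cite{BDFY}. The transport theorems of \cite{Fillman,Young,GomezSolis} assert convergence without a rate.

We find the optimal rate, together with its optimal constant. It costs nothing to allow more general speeds of approximation, so we make the following definition.

\begin{definition}
A \emph{weight} is a continuous function $w:(0,\infty)\to(0,\infty)$ such that $w(p)/p^\beta$ is nondecreasing for some $\beta>0$. Fix a weight and periods $p_n\ge1$ with $p_{n+1}/p_n\in\{2,3,\dots\}$. Let $\cC_n$ be the space of real continuous $p_n$-periodic functions. We denote by $\cE_w$ the Banach space of real bounded continuous $V$ with $e^{w(p_{n+1})}\dist(V,\cC_n)\to0$, normed by
\[
\|V\|_w:=\|V\|_\infty+\sup_ne^{w(p_{n+1})}\dist(V,\cC_n),
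\]
where distances are taken in the supremum norm. For $t>1$ we set $P(t):=w^{-1}(\log t)$.
\end{definition}

For $w(p)=\eta p$ we have $P(t)=\eta^{-1}\log t$, and the union of the spaces $\cE_w$ over all sequences of periods is the class $EC(\eta)$. The constant in our results is
\begin{equation}\label{eq:F}
\gamma:=\frac1\pi\max_{a\ge0}F(a),\qquad F(a):=\int_\R\frac{a^2\sin^2\sqrt{a^2+s^2}}{(a^2+s^2)^2}\,\dd s .
\end{equation}
The function $F$ is continuous, with $0\le F(a)\le\pi\min\{a,1/(2a)\}$. Numerically, $\gamma\approx0.40$.

\begin{theorem}\label{thm:main}
Let $V\in\cE_w$. There is a self-adjoint operator $Q$, having $H^1(\R)$ as a core, such that for all $\psi\in\cD$,
\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\frac{t}{P(t)}\Big\|\frac1tX_H(t)\psi-Q\psi\Big\|^2\le\gamma\,\langle\psi,|Q|\psi\rangle .
\end{equation}
If $\liminf_{p\to\infty}w(p)/p>0$, then $Q\psi\ne0$ for $\psi\ne0$. In particular, if $H\in EC(\eta)$ for some $\eta>0$, then \eqref{eq:strong} holds for every nonzero $\psi\in\cD$, and
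\[
\limsup_{t\to\infty}\frac{t}{\log t}\Big\|\frac1tX_H(t)\psi-Q\psi\Big\|^2\le\frac\gamma\eta\,\langle\psi,|Q|\psi\rangle .
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every weight and every sequence of periods, $\cE_w$ contains a dense $G_\delta$ set of potentials for which \eqref{eq:main} is an equality for all $\psi\in\cD$.
\end{theorem}

\begin{remark}
For $H\in EC(\infty)$, Theorem~\ref{thm:main} shows that the squared error is $o(t^{-1}\log t)$. This too is optimal. Given a positive $f(t)=o(t^{-1}\log t)$, take $w(p)=p\,h(p)$, where $h\ge1$ is continuous and increases to infinity so slowly that $h(\log t)\,tf(t)/\log t\to0$. Since $P(t)\ge\log t/h(\log t)$, Theorem~\ref{thm:sharp} gives $H\in EC(\infty)$ for which the squared error is not $O(f(t))$ for any nonzero $\psi\in\cD$.
\end{remark}

As a by-product, we obtain \eqref{eq:strong} for all nonzero $\psi\in\cD$ whenever $p_{n+1}\|V-V_n\|_\infty=O(e^{-\eta p_n})$ for some $\eta>0$ (Lemmas~\ref{lem:Q} and \ref{lem:nonzero}). This contains the theorem of \cite{GomezSolis}. We do not determine the optimal rate when the approximation is only polynomial in $p_{n+1}$.

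The law \eqref{eq:main} has a simple explanation. A spectral gap of length $g$ contributes to the squared error an amount proportional to $t^{-1}F(tg/2)$, so at time $t$ only the gaps of length about $1/t$ matter. For $V\in\cE_w$ there are at most about $P(t)/\pi$ of these per unit of quasimomentum, and for generic $V$ this number is attained along a sequence of times.

We keep the scheme of \cite{Fillman,Young}, in which $Q$ is the limit of the periodic velocities, but we need two new periodic results. Theorem~\ref{thm:uniform} bounds the error by a multiple of $(p/t)^{1/2}$, with no exponential loss in the period. Its proof uses a positivity argument suggested by the monotonicity principle for the two-weight Hilbert transform \cite{Lacey}. Theorem~\ref{thm:asymp} identifies the leading term by reducing each small gap to a two-level system. That two-level motion is known in physics as Zitterbewegung \cite{RusinZawadzki}; our task is to justify the reduction uniformly in the potential as the period grows.

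Section~\ref{sec:floquet} collects estimates on bands and gaps, and Section~\ref{sec:periodic} contains the two periodic theorems. Theorems~\ref{thm:main} and \ref{thm:sharp} are proved in Sections~\ref{sec:main} and \ref{sec:sharp}. The appendix gives the discriminant bound used to show $Q\psi\ne0$.

\section{Periodic operators and estimates on bands and gaps}\label{sec:floquet}

Inner products are conjugate-linear in the first argument. Throughout, $R$ is a bound for the supremum norms of the potentials considered, and $\Lambda:=(D^2+2R)^{1/2}$. Conservation of energy gives $\|De^{-irH}\psi\|\le\|\Lambda\psi\|$, so
\begin{equation}\label{eq:energy}
\|A_V(t)\psi\|\le2\|\Lambda\psi\|,\qquad\psi\in H^1(\R).
\end{equation}

Now let $V$ be $p$-periodic. The standard facts recalled below can be found in \cite[Section XIII.16]{ReedSimon}. Let $\cH_{p,k}$ be the space of locally square integrable $f$ with $f(x+p)=e^{ikp}f(x)$, with the inner product $\frac1p\int_0^p\bar fg$. With $\hat\psi$ the unitary Fourier transform, set
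\[
\psi_k:=\sum_{\xi\in k+\frac{2\pi}p\Z}\hat\psi(\xi)e^{i\xi x}\in\cH_{p,k}.
\]
The map $\psi\mapsto(\psi_k)$ is unitary from $L^2(\R)$ onto $\int^\oplus_{|k|<\pi/p}\cH_{p,k}\,\dd k$. It carries $H$ to the operators $H(k)=D^2+V$ on $\cH_{p,k}$. For Schwartz $\psi$ and $u\in\cH_{p,k}$, we have $\langle u,\psi_k\rangle=(2\pi)^{-1/2}\int_\R\bar u\psi$, which does not involve $p$. We write
\[
\Gamma_p:=\tfrac\pi p\Z,\qquad\Gamma_p^+:=\Gamma_p\cap(0,\infty),\qquad d_p(k):=\dist(k,\Gamma_p).
\]

For $k\notin\Gamma_p$, the eigenvalues $E_1(k)<E_2(k)<\cdots$ of $H(k)$ are simple, analytic and even in $k$. They satisfy $\Delta(E_n(k))=2\cos(pk)$, where $\Delta$ is the Hill discriminant, and $(-1)^{n+1}E_n'>0$ on $(0,\pi/p)$. The \emph{open bands} $E_n((0,\pi/p))$ are disjoint, and they contain no Dirichlet eigenvalue of the interval $(0,p)$.

Let $u_n$ be normalized eigenfunctions of $H(k)$. Define $Q(k)u_n:=E_n'(k)u_n$, and let $Q_V$ be the self-adjoint operator with fibers $Q(k)$. Denote by $Z(t,k)$ the fiber of $A_V(t)-Q_V$. Since $E_n'=\langle u_n,2Du_n\rangle$, its matrix has zero diagonal, and
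\begin{equation}\label{eq:entries}
\langle u_m,Z(t,k)u_n\rangle=\langle u_m,2Du_n\rangle\,\frac1t\int_0^te^{ir(E_m-E_n)}\dd r,\qquad m\ne n.
\end{equation}
Hence $Z(t,k)u_n\to0$ as $t\to\infty$. As \eqref{eq:energy} holds in each fiber, it follows that
\begin{equation}\label{eq:trivial}
\|Q(k)f\|\le2\|\Lambda f\|,\qquad\|Z(t,k)f\|\le4\|\Lambda f\|.
\end{equation}

Our first estimate shows that, in a suitable variable, all band functions obey the same distortion bound.

\begin{lemma}\label{lem:band}
For $k\in(0,\pi/p)$, let $y=\log\tan(pk/2)\in\R$, and denote $\partial_y$ by a dot. Then $|\ddot E_n|\le2|\dot E_n|$. For every real $\mu$ outside the $n$th open band,
\begin{equation}\label{eq:band}
|\mu-E_n(k)|\ge\tfrac12|\dot E_n|\ge\tfrac1\pi|E_n'(k)|\,d_p(k).
\end{equation}
\end{lemma}

\begin{proof}
The functions $\Delta\pm2$ are real entire functions of order $1/2$ with only real zeros. By Hadamard factorization, their logarithmic derivatives decrease between zeros. This is Laguerre's inequality $(\Delta\pm2)\Delta''\le(\Delta')^2$. Put $T=\tanh y$, so that $\Delta(E_n)=-2T$. At $E_n$ we obtain
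\[
-\frac1{2(1+T)}\le\frac{\Delta''}{(\Delta')^2}\le\frac1{2(1-T)} .
\]
Logarithmic differentiation of $\Delta'(E_n)\dot E_n=-2(1-T^2)$ gives
\[
\frac{\ddot E_n}{\dot E_n}=-2T+2(1-T^2)\frac{\Delta''}{(\Delta')^2}\in[-1-T,\,1-T]\subset[-2,2].
\]
The distance from $E_n$ to either band edge is therefore at least $|\dot E_n|\int_0^\infty e^{-2s}\dd s$. Finally, $\dd k/\dd y=\sin(pk)/p\ge\frac2\pi d_p(k)$.
\end{proof}

To describe the band edges, we use $\cH_{2p,0}=\cH_{p,0}\oplus\cH_{p,\pi/p}$. On this space, $D^2+V$ has eigenvalues
\[
\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\cdots
\]
and a real orthonormal eigenbasis $\phi_i$. Each $\phi_i$ is periodic or antiperiodic under translation by $p$, and $\phi_{2j}$, $\phi_{2j+1}$ are of opposite types. Note that $\langle\phi_i,D\phi_i\rangle=0$. The next lemma says that three nearly degenerate states carry almost no current.

\begin{lemma}\label{lem:three}
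If $a,b,c$ are distinct and $\lambda_a,\lambda_b,\lambda_c$ lie in an interval of length $\omega$, then $|\langle\phi_a,2D\phi_b\rangle|\le6p\omega$.
\end{lemma}

\begin{proof}
The Wronskian $W_{ab}=\phi_a\phi_b'-\phi_a'\phi_b$ has mean value $i\langle\phi_a,2D\phi_b\rangle$. Since $W_{ab}'=(\lambda_a-\lambda_b)\phi_a\phi_b$, it differs from its mean by at most $2p\omega$. The same holds for $W_{bc}$ and $W_{ca}$. In the pointwise identity
\[
W_{ab}\phi_c+W_{bc}\phi_a+W_{ca}\phi_b=0,
\]
replace each Wronskian by its mean. The resulting function has norm at most $6p\omega$. Now take its inner product with $\phi_c$.
\end{proof}

For the rest of this section, let $p\ge1$ and fix $\psi$ with $\hat\psi\in C_c^\infty(\R)$. Constants may depend on $R$ and $\psi$. To each \emph{label} $k>0$ we attach a speed $v(k)$ and a density $\rho(k)$, adding a subscript $V$ when needed.

If $k\notin\Gamma_p$, let $n=\lceil pk/\pi\rceil$, and write $U_k$ for the eigenfunction $u_n\in\cH_{p,k}$. Set
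\[
v(k):=E_n'(k)>0,\qquad\rho(k):=v(k)\big(|\langle U_k,\psi_k\rangle|^2+|\langle\overline{U_k},\psi_{-k}\rangle|^2\big).
\]
If $k=\pi j/p\in\Gamma_p^+$, let $\Pi(k)$ be the projection in $\cH_{2p,0}$ onto the span of $\phi_{2j-1},\phi_{2j}$. Let $\psi_0$ denote the component of $\psi$ in $\cH_{2p,0}$, and set
\[
g(k):=\lambda_{2j}-\lambda_{2j-1},\qquad v(k):=\|\Pi(k)\,2D\,\Pi(k)\|,\qquad\rho(k):=v(k)\|\Pi(k)\psi_0\|^2 .
\]
Thus $g(k)$ is the length of the gap with label $k$.

The functions $v$ and $\rho$ do not change if $p$ is replaced by a multiple $p'$. Indeed, $k/\pi$ is the value of the integrated density of states, so the energies attached to $k$ do not depend on the period. For $k\in\Gamma_{p'}^+\setminus\Gamma_p$ the gap is closed, and $U_k,\overline{U_k}$ form an orthonormal basis of the range of $\Pi(k)$, in which $\Pi(k)2D\Pi(k)$ is diagonal with entries $\pm v(k)$.

By the min-max principle, the eigenvalues with label $k$ lie within $R$ of $k^2$, so $v(k)\le C(1+k)$. The support of $\hat\psi$ contains $O(p)$ points of any translate of $\Gamma_p$. Hence, in the fibers of period $p$ or $2p$,
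\begin{equation}\label{eq:fibersize}
\|\psi_k\|^2+\|H(k)\psi_k\|^2\le Cp .
\end{equation}
Consequently $\rho(k)\le Cp\,v(k)$, and for $K\ge0$,
\begin{equation}\label{eq:tail}
\sum_{k\in\Gamma_p^+}(1+k)^4\|\Pi(k)\psi_0\|^2\le Cp,\qquad\sum_{k\in\Gamma_p^+,\,k>K}\rho(k)\le\frac{Cp}{(1+K)^3}.
\end{equation}
The function $\rho$ is continuous off $\Gamma_p$, and by the definition of $Q_V$,
\begin{equation}\label{eq:density}
\int_0^\infty\rho(k)\,\dd k=\langle\psi,|Q_V|\psi\rangle .
\end{equation}

Eigenfunctions in narrow bands can be very sensitive to the potential. The factor $v$ in $\rho$ compensates for this.

\begin{lemma}\label{lem:stable}
Let $V,\tilde V$ be $p$-periodic with $\|V-\tilde V\|_\infty\le\eps$, and let $0<k\le K$. Suppose that either
\begin{enumerate}
\item[(a)] $k\notin\Gamma_p$ and $d:=d_p(k)$, or
\item[(b)] $k\in\Gamma_p$, $g_V(k)\le\eps$ and $d:=1/p$.
\end{enumerate}
Then $|\rho_V(k)-\rho_{\tilde V}(k)|\le C_K\,p\,(\eps/d)^{1/2}$.
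\end{lemma}

\begin{proof}
Let $v_*=\max\{v_V(k),v_{\tilde V}(k)\}\le C_K$. Both densities are at most $Cpv_*$, which gives the result if $v_*d\le100\eps$.

Otherwise, consider the operator for which $v_*$ is attained. Its eigenvalue, or pair of eigenvalues, with label $k$ is at distance at least $v_*d/10\ge10\eps$ from the rest of the spectrum of the fiber. In case (a) this follows from \eqref{eq:band}. In case (b) it follows from Lemma~\ref{lem:three}, since both gaps have length at most $3\eps$. By the Riesz formula, the corresponding spectral projections $\Pi,\tilde\Pi$ of the two operators satisfy $\|\Pi-\tilde\Pi\|\le C\eps/(v_*d)$. Since $\|D\Pi\|,\|D\tilde\Pi\|\le C_K$ and
\[
\Pi D\Pi-\tilde\Pi D\tilde\Pi=(\Pi-\tilde\Pi)D\Pi+\tilde\Pi D(\Pi-\tilde\Pi),
\]
the speeds differ by at most $C_K\eps/(v_*d)$. In case (a), the fiber at $-k$ is treated by complex conjugation. Using \eqref{eq:fibersize}, we conclude that
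\[
|\rho_V(k)-\rho_{\tilde V}(k)|\le C_Kp\min\{v_*,\eps/(v_*d)\}\le C_Kp(\eps/d)^{1/2}.\qedhere
\]
\end{proof}

\section{The rate of convergence of $\frac1tX_H(t)\psi$ for periodic $H$}\label{sec:periodic}

We prove two results in this section. The first holds for all periodic potentials and all times.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, if $V$ is $p$-periodic with $\|V\|_\infty\le R$, then for all $\psi\in\cD$ and $t>0$,
\[
\|A_V(t)\psi-Q_V\psi\|^2\le\frac Ct\,\|\Lambda\psi\|\,\big(p\|\psi\|+\|X\psi\|\big).
\]
\end{theorem}

The second gives the leading term when the period is large and the time is much larger.

\begin{theorem}\label{thm:asymp}
Fix $R$ and $\psi$ with $\hat\psi\in C_c^\infty(\R)$. Let $(V,\tilde V,p,t)$ run through a sequence in which $V,\tilde V$ are $p$-periodic and bounded by $R$, and
\[
\|V-\tilde V\|_\infty\le p^{-4},\qquad p\to\infty,\qquad\frac{\log t}{\log p}\to\infty .
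\]
Then
\begin{equation}\label{eq:asymp}
t\,\|A_V(t)\psi-Q_V\psi\|^2=\sum_{k\in\Gamma_p^+}\rho_{\tilde V}(k)\,F\big(tg_V(k)/2\big)+o(p).
\end{equation}
\end{theorem}

Both depend on the following estimate, in which the potential does not appear.

\begin{lemma}\label{lem:fiber}
There is an absolute constant $C$ such that, for every bounded $p$-periodic $V$, every $k\notin\Gamma_p$ and every real $t\neq0$,
\[
\|Z(t,k)\|\le\frac{C}{|t|\,d_p(k)} .
\]
\end{lemma}

\begin{proof}
By scaling and complex conjugation, we may take $p=1$ and $k\in(0,\pi)$. We identify the fibers with $L^2(0,1)$ and use the variable $y$ of Lemma~\ref{lem:band}. The goal is to show that differentiation of the eigenfunctions with respect to $y$ defines a bounded operator.

Let $\mu_j$ be the Dirichlet eigenvalues on $(0,1)$, with a real orthonormal eigenbasis $\chi_j$. For $E$ in an open band, let $f_\pm(E)$ be the real solution of $-f''+Vf=Ef$ with $f(0)=\pm1$ and $f(1)=1$. Integration by parts gives
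\[
f_\pm(E)=\sum_j\frac{c_j^\pm}{\mu_j-E}\,\chi_j,\qquad c_j^\pm=\pm\chi_j'(0)-\chi_j'(1)\in\R .
\]
Set $f_{\pm,n}(y):=f_\pm(E_n)$ and
\[
b_n(y):=f_{+,n}(y)+ie^yf_{-,n}(y).
\]
Since $e^y=\tan(k/2)$, the value of $b_n$ at $x=1$ is $e^{ik}$ times its nonzero value at $x=0$. A solution at energy $E_n$ is determined by these two values, so $b_n$ is a multiple of $u_n$. In particular, for each $y$ the functions $b_n(y)$ are mutually orthogonal.

Let $r_{jn}(y):=(\mu_j-E_n)^{-1}$, so that $\dot r_{jn}=\dot E_nr_{jn}^2$. Lemma~\ref{lem:band} gives
\[
|\dot r_{jn}|\le2|r_{jn}|,\qquad|\ddot r_{jn}|\le6|\dot r_{jn}| .
\]
Since $\|b_n\|^2=\|f_{+,n}\|^2+e^{2y}\|f_{-,n}\|^2$, the first inequality implies $\|b_n(y+1)\|\le e^3\|b_n(y)\|$. The second implies
\begin{equation}\label{eq:harnack}
|\dot r_{jn}(y)|\le7\,|r_{jn}(y+1)-r_{jn}(y)| .
\end{equation}

Fix $y$, and put $\nu_n=\|b_n(y)\|$. Call a sequence $(h_n)$ \emph{Bessel} if $\sum_n|\langle f,h_n\rangle|^2\le C\|f\|^2$ for all $f\in L^2(0,1)$, with $C$ absolute. The sequences $b_n(y)/\nu_n$ and $b_n(y+1)/\nu_n$ are orthogonal with norms at most $e^3$, so they are Bessel. So are their real and imaginary parts. Thus
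\begin{equation}\label{eq:bessel}
f_{+,n}(y')/\nu_n\quad\text{and}\quad e^yf_{-,n}(y')/\nu_n\quad\text{are Bessel for }y'=y,\ y+1 .
\end{equation}
Given $f$, define $f^\pm:=\sum_j|\langle\chi_j,f\rangle|\sgn(c_j^\pm)\chi_j$. These functions do not depend on $n$, and $\|f^\pm\|\le\|f\|$. For fixed $n$, the differences $r_{jn}(y+1)-r_{jn}(y)$ all have the sign of $\dot E_n$. Therefore, by \eqref{eq:harnack},
\[
|\langle f,\dot f_{\pm,n}(y)\rangle|\le\sum_j|\langle\chi_j,f\rangle|\,|c_j^\pm|\,|\dot r_{jn}(y)|\le7\,\big|\langle f^\pm,f_{\pm,n}(y+1)-f_{\pm,n}(y)\rangle\big| .
\]
Together with \eqref{eq:bessel}, this shows that
\[
\dot b_n/\nu_n=\big(\dot f_{+,n}+ie^y\dot f_{-,n}+ie^yf_{-,n}\big)/\nu_n
\]
is Bessel. Take $u_n=b_n/\nu_n$. Since $\partial_k=(\sin k)^{-1}\partial_y$, the formula
\[
Yu_n:=\nu_n^{-1}(\partial_k-ix)b_n
\]
defines a bounded operator with $\|Y\|\le C/\sin k$.

The periodic function $e^{-ikx}b_n$ is annihilated by $(D+k)^2+V-E_n$. Differentiating this relation in $k$ gives
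\[
\langle u_m,2Du_n\rangle=(E_n-E_m)\langle u_m,Yu_n\rangle,\qquad m\ne n.
\]
By \eqref{eq:entries}, $Z(t,k)=\frac it\big(e^{itH(k)}Ye^{-itH(k)}-Y\big)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Write $\Lambda(\xi)=(\xi^2+2R)^{1/2}$. In each fiber, apply \eqref{eq:trivial} to the Fourier modes with $t\Lambda(\xi)\le1/d_p(k)$, and Lemma~\ref{lem:fiber} to the others. Since $d_p(\xi)=d_p(k)$ for all modes in the fiber, we get
\[
t^2\|A_V(t)\psi-Q_V\psi\|^2\le C\int_\R\min\{t^2\Lambda(\xi)^2,d_p(\xi)^{-2}\}\,|\hat\psi(\xi)|^2\,\dd\xi .
\]
For $k\in\Gamma_p$, let $I_k$ be the interval of length $\pi/p$ centered at $k$. On $I_k$ we have $\Lambda(\xi)\le d_p(\xi)+\Lambda(k)$, so the minimum above is at most
\[
2t+\min\{2t^2\Lambda(k)^2,|\xi-k|^{-2}\}.
\]
The second term has integral at most $6t\Lambda(k)$. Moreover, $\Lambda(k)\le2\Lambda(\xi)$ on $I_k$, and
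\[
\sup_{I_k}|\hat\psi|^2\le\int_{I_k}\big(p|\hat\psi|^2+2|\hat\psi|\,|\hat\psi'|\big)\,\dd\xi .
\]
Summing over $k$ and applying the Cauchy--Schwarz inequality, we obtain the bound
\[
Ct\|\psi\|^2+Ct\|\Lambda\psi\|\big(p\|\psi\|+\|X\psi\|\big).
\]
The first term is absorbed by the uncertainty principle $\|\psi\|^2\le2\|D\psi\|\|X\psi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
We call a quantity \emph{negligible} if it is $O(p^Ct^{-c})$ for some $C,c>0$. Such a quantity tends to zero even after multiplication by a power of $p$.

\smallskip\noindent\emph{Step 1: Reductions.}
It suffices to treat $\tilde V=V$. Indeed, by \eqref{eq:tail}, the labels $k>K$ contribute $O(p/K^3)$ to the sum in \eqref{eq:asymp}, for either potential. There are $O(p)$ labels $k\le K$. If $g_V(k)\le p^{-4}$, then $|\rho_V(k)-\rho_{\tilde V}(k)|\le C_Kp^{-1/2}$ by Lemma~\ref{lem:stable}(b). Otherwise $F(tg_V(k)/2)$ is negligible.

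We now regard $V$ as $2p$-periodic. For $0<|\kappa|<\pi/(2p)$, the fiber is $\cH_{2p,\kappa}=\cH_{p,\kappa}\oplus\cH_{p,\kappa+\pi/p}$. On it, $H(\kappa)$ has simple spectrum, and $\|Z(t,\kappa)\|\le C/(t|\kappa|)$ by Lemma~\ref{lem:fiber}. With $\kappa=s/t$, the left side of \eqref{eq:asymp} is $\int_\R G(s)\,\dd s$, where
\[
G(s):=\|Z(t,s/t)\psi_{s/t}\|^2\quad\text{for }|s|<\frac{\pi t}{2p},
\]
and $G(s):=0$ otherwise. By this bound, \eqref{eq:trivial} and \eqref{eq:fibersize}, $G(s)\le Cp\min\{1,s^{-2}\}$.

For $\mathbf v,\mathbf h\in\R^3$, define
\[
\Psi(\mathbf v,\mathbf h):=\frac{|\mathbf v\times\mathbf h|^2\sin^2|\mathbf h|}{|\mathbf h|^4}\le|\mathbf v|^2\min\{1,|\mathbf h|^{-2}\},\qquad\Psi(\mathbf v,0):=0 .
\]
For $k\in\Gamma_p^+$, let $\Psi_k(s)$ be its value at $\mathbf v=(0,v(k),0)$ and $\mathbf h=(0,sv(k),tg(k)/2)$. Then $\Psi_k(s)\le\min\{v(k)^2,s^{-2}\}$ and $\int_\R\Psi_k\,\dd s=v(k)F(tg(k)/2)$. So the sum in \eqref{eq:asymp} is $\int_\R G_0(s)\,\dd s$, where
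\[
G_0(s):=\sum_{k\in\Gamma_p^+}\Psi_k(s)\|\Pi(k)\psi_0\|^2\le Cp\min\{1,s^{-2}\}.
\]
By dominated convergence, it is enough to prove that for fixed $s\ne0$ and $K\ge1$,
\begin{equation}\label{eq:goal}
|G(s)-G_0(s)|\le Cp/K+o(p),
\end{equation}
with $C$ independent of $K$. Apart from terms written as $O(p/K)$, the constants below may depend on $s$ and $K$. They are uniform over labels and clusters.

\smallskip\noindent\emph{Step 2: Clusters.}
Let $\kappa=s/t$ and $\tau=t^{-1/4}$. Conjugating by $e^{i\kappa x}$, we work in $\cH_{2p,0}$, with Hamiltonian $L_\kappa=(D+\kappa)^2+V$ and velocity $2(D+\kappa)$. Write $Z$ for the conjugate of $Z(t,\kappa)$, so that $\|Z\|\le C/|s|$. The vector $e^{-i\kappa x}\psi_\kappa$ differs negligibly from $\psi_0$.

A \emph{cluster} is a maximal string of consecutive eigenvalues $\lambda_i$ whose successive differences are less than $\tau$. It is \emph{low} if it meets $(-\infty,K^2+R]$. Only $O(p)$ eigenvalues lie below $K^2+R+1$. Hence the low clusters contain $O(p)$ eigenvalues in total, and each has diameter $O(p\tau)$. They include all eigenvalues with labels $k\le K$. By \eqref{eq:fibersize}, the part of $\psi_0$ outside the low clusters has $H^1$ norm at most $C\sqrt p/K$. By \eqref{eq:trivial}, discarding it changes $G(s)$ by $O(p/K)$. By \eqref{eq:tail}, the labels $k>K$ contribute $O(p/K)$ to $G_0(s)$.

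Let $\Pi_c$ be the spectral projection of $L_0$ for a low cluster $c$. If the distance from $z$ to the convex hull of $c$ is between $\tau/4$ and $3\tau/4$, then
\[
\|(L_\kappa-L_0)(L_0-z)^{-1}\|\le C|\kappa|/\tau .
\]
So $c$ gives rise to a group of eigenvalues of $L_\kappa$ at distance at least $\tau/2$ from all others. Integrating over a contour of length $O(p\tau)$, we see that its projection $\Pi_c^\kappa$ satisfies
\[
\|\Pi_c^\kappa-\Pi_c\|\le\alpha:=Cp|\kappa|/\tau ,
\]
which is negligible. As in the proof of Lemma~\ref{lem:stable}, it follows that $\Pi_c^\kappa2(D+\kappa)\Pi_c^\kappa-\Pi_c2D\Pi_c$ is negligible. For a normalized eigenvector $u$ in the range of $\Pi_c^\kappa$, \eqref{eq:entries} gives $\|(1-\Pi_c^\kappa)Zu\|\le C/(t\tau)$, which is also negligible. Consequently,
\begin{equation}\label{eq:blocks}
G(s)=\sum_{c\ \mathrm{low}}\|Z_c\Pi_c^\kappa\psi_0\|^2+O(p/K)+o(1),\qquad Z_c:=\Pi_c^\kappa Z\Pi_c^\kappa .
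\end{equation}

Time averaging and taking the diagonal part are contractions, so $\|Z_c\|\le2\|\Pi_c^\kappa2(D+\kappa)\Pi_c^\kappa\|$. If $c$ has at least three elements, then $\Pi_cD\Pi_c$ is negligible by Lemma~\ref{lem:three}. If $c$ has one element, then $\Pi_cD\Pi_c=0$. The same is true if $c=\{\lambda_{2j},\lambda_{2j+1}\}$, since one eigenfunction is periodic and the other antiperiodic. In all these cases $Z_c$ is negligible.

\smallskip\noindent\emph{Step 3: Isolated gaps.}
There remains the case $c=\{\lambda_{2j-1},\lambda_{2j}\}$. Let $k=\pi j/p$, $v=v(k)$ and $g=g(k)<\tau$, and let $\bar\lambda$ be the midpoint of the gap. Denote the Pauli matrices by $\sigma=(\sigma_1,\sigma_2,\sigma_3)$. In the basis $\phi_{2j},\pm\phi_{2j-1}$, with a suitable sign, the compressions of $L_0-\bar\lambda$ and $2D$ are $\frac g2\sigma_3$ and $v\sigma_2$. For $\phi,\tilde\phi$ in this basis,
\[
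\langle\Pi_c^\kappa\phi,(L_\kappa-\bar\lambda)\Pi_c^\kappa\tilde\phi\rangle=\langle\phi,(L_\kappa-\bar\lambda)\tilde\phi\rangle-\langle(1-\Pi_c^\kappa)\phi,(L_\kappa-\bar\lambda)\tilde\phi\rangle .
\]
Since $(L_\kappa-\bar\lambda)\tilde\phi=\pm\frac g2\tilde\phi+O(|\kappa|)$, the last term is $O(\alpha^2g+\alpha|\kappa|)=O(p^2\kappa^2/\tau)$. The Gram matrix of the two vectors $\Pi_c^\kappa\phi$ is $I+O(\alpha^2)$, so orthonormalizing them produces an error of the same order. These errors remain negligible after multiplication by $t$. Thus, in an orthonormal basis of the range of $\Pi_c^\kappa$, the compressions of $t(L_\kappa-\bar\lambda)$ and $2(D+\kappa)$ are, up to negligible errors,
\[
sv\,\sigma_2+\tfrac12tg\,\sigma_3\qquad\text{and}\qquad v\,\sigma_2 .
\]

Let $\mathbf h\cdot\sigma$ and $\mathbf v\cdot\sigma$ be the exact traceless parts of these two compressions. In the eigenbasis of the first, the off-diagonal entry of the second has modulus $|\mathbf v\times\mathbf h|/|\mathbf h|$. By \eqref{eq:entries}, $Z_c$ has zero diagonal in this basis, and its off-diagonal entry has modulus $\Psi(\mathbf v,\mathbf h)^{1/2}$. As $Z_c$ is Hermitian, $Z_c^2=\Psi(\mathbf v,\mathbf h)\Pi_c^\kappa$.

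We claim that $\Psi(\mathbf v,\mathbf h)=\Psi_k(s)+o(1)$, uniformly in $c$. Fix $\delta>0$. If $v\le\delta$, both values are at most $\delta^2+o(1)$. If $v>\delta$, then eventually $|\mathbf h|\ge|s|\delta/2$, and $\Psi$ is uniformly continuous on $\{|\mathbf v|\le C,\ |\mathbf h|\ge|s|\delta/2\}$. This proves the claim. The sum in \eqref{eq:blocks} therefore equals
\[
\sum\Psi_k(s)\|\Pi(k)\psi_0\|^2+o(p),
\]
where $k$ runs over the labels whose two eigenvalues form a low cluster.

Finally, let $k\le K$ be any other label. Either $g(k)\ge\tau$, or its two eigenvalues lie in a low cluster with at least three elements. In the first case $\Psi_k(s)\le4v(k)^2/(t\tau)^2$. In the second, $v(k)$ is negligible by Lemma~\ref{lem:three}. So $\Psi_k(s)$ is negligible in both cases, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of the upper bound and of ballistic transport}\label{sec:main}

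We begin with a propagation estimate. A bound linear in the potential, for states in $H^2(\R)\cap\dom(X)$, appears in \cite{GomezSolis}.

\begin{lemma}\label{lem:prop}
If $\|V\|_\infty,\|\tilde V\|_\infty\le R$, then for $\psi\in H^1(\R)$ and $t>0$,
\[
\|A_V(t)\psi-A_{\tilde V}(t)\psi\|\le C_R(1+t)\|V-\tilde V\|_\infty\|\psi\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Let $\eps=\|V-\tilde V\|_\infty$, $\tilde H=H_{\tilde V}$ and $S=e^{-irH}-e^{-ir\tilde H}$. By Duhamel's formula, $\|S\|\le|r|\eps$. On $H^2(\R)$,
\[
HS=SH+e^{-ir\tilde H}(V-\tilde V)-(V-\tilde V)e^{-ir\tilde H},
\]
so $S$ has norm at most $C_R(1+|r|)\eps$ on $H^2(\R)$. By interpolation, the same bound holds on $H^1(\R)$. Insert these estimates into \eqref{eq:integral}.
\end{proof}

Let $V_n\in\cC_n$ converge uniformly to $V$, with all these potentials bounded by $R$. We abbreviate $H_{V_n},A_{V_n},Q_{V_n},\rho_{V_n}$ to $H_n,A_n,Q_n,\rho_n$, and set
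\[
\eps_n:=\|V-V_n\|_\infty,\qquad r_n:=\sum_{m\ge n}(p_{m+1}\eps_m)^{1/3}.
\]

\begin{lemma}\label{lem:Q}
Suppose $r_1<\infty$. There is a self-adjoint operator $Q=Q_V$ with core $H^1(\R)$ such that $A_V(t)\psi\to Q\psi$ and $Q_n\psi\to Q\psi$ for $\psi\in H^1(\R)$. For $\psi\in\cD$ and $t\ge1$,
\begin{align}
\|Q\psi-Q_n\psi\|&\le C_R\,r_n\|\psi\|_\cD,\label{eq:QQn}\\
\|(A_V(t)-Q)\psi-(A_n(t)-Q_n)\psi\|&\le C_R(t\eps_n+r_n)\|\psi\|_\cD.\label{eq:compare}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta=p_{n+1}\|V_{n+1}-V_n\|_\infty\le p_{n+1}\eps_n+p_{n+2}\eps_{n+1}$. By Theorem~\ref{thm:uniform} and Lemma~\ref{lem:prop}, for every $t\ge1$,
\[
\|Q_{n+1}\psi-Q_n\psi\|\le C_R\big((p_{n+1}/t)^{1/2}+t\theta/p_{n+1}\big)\|\psi\|_\cD .
\]
If $0<\theta\le1$, the choice $t=p_{n+1}\theta^{-2/3}$ gives the bound $C_R\theta^{1/3}\|\psi\|_\cD$. For $\theta>1$ this bound follows from \eqref{eq:trivial}, and for $\theta=0$ it is trivial. So $Q\psi:=\lim_nQ_n\psi$ exists and satisfies \eqref{eq:QQn}. Lemma~\ref{lem:prop} then gives \eqref{eq:compare}.

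Since $p_{n+1}\eps_n\to0$, there is a nondecreasing sequence $c_n\to\infty$ with $c_{n+1}p_{n+1}\eps_n\to0$. Choose $n$ so that $c_np_n\le t<c_{n+1}p_{n+1}$. Then \eqref{eq:compare} and Theorem~\ref{thm:uniform} show that $A_V(t)\psi\to Q\psi$. By \eqref{eq:energy} and \eqref{eq:trivial}, both limits extend to $H^1(\R)$, where $Q$ is symmetric and $\|Q\psi\|\le2\|\Lambda\psi\|$.

For fixed $s$ we have $e^{isH}A_V(t)e^{-isH}\psi-A_V(t)\psi=O(1/t)$, so $Q$ commutes with $e^{-isH}$. Hence $Q$ maps the range of each projection $1_{(-\infty,E]}(H)$ boundedly into itself. These ranges provide a dense set of analytic vectors, so $Q$ is essentially self-adjoint on $H^1(\R)$.
\end{proof}

Convergence on a common core implies strong resolvent convergence \cite[Theorem VIII.25]{ReedSimon}. For $\psi\in H^1(\R)$, the spectral measures of $\psi$ for $Q_n$ thus converge weakly to that for $Q$, and their second moments are bounded. It follows that
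\begin{equation}\label{eq:absQ}
\langle\psi,|Q_n|\psi\rangle\to\langle\psi,|Q|\psi\rangle .
\end{equation}

To see that $Q\psi\ne0$, we compare a lower bound on $\|Q_n\psi\|$ with \eqref{eq:QQn}, as in \cite{Fillman,Young}. The subexponential discriminant bound of the appendix lets us do this for every $\eta>0$.

\begin{lemma}\label{lem:nonzero}
If $p_{n+1}\eps_n=O(e^{-\eta p_n})$ for some $\eta>0$, then $Q\psi\ne0$ for all nonzero $\psi\in\cD$.
\end{lemma}

\begin{proof}
Choose $E_*>0$ with $\|\Lambda\psi\|^2/E_*\le\frac14\|\psi\|^2$, and let $\delta=\eta/4$. By Lemma~\ref{lem:disc}, the band functions of $H_n$ satisfy
\[
|E_j'(k)|=\frac{2p_n|\sin(p_nk)|}{|\Delta_n'(E_j(k))|}\ge ce^{-\delta p_n}|\sin(p_nk)|
\]
whenever $E_j(k)\le E_*$ and $n$ is large. Hence
\[
\|Q_n\psi\|\ge ce^{-\delta p_n}\big\|1_{(-\infty,E_*]}(H_n)\sin(p_nD)\psi\big\| .
\]
By the Riemann--Lebesgue lemma, $\|\sin(p_nD)\psi\|^2\to\frac12\|\psi\|^2$. Since $0\le H_n+R\le\Lambda^2$, the part of $\sin(p_nD)\psi$ with energy above $E_*$ has squared norm at most $\frac14\|\psi\|^2$. So $\|Q_n\psi\|\ge c'e^{-\eta p_n/4}$ for large $n$, with $c'>0$. On the other hand, $\|Q\psi-Q_n\psi\|=O(e^{-\eta p_n/3})$ by \eqref{eq:QQn}.
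\end{proof}

From now on, let $V\in\cE_w$. The definition of a weight gives
\begin{equation}\label{eq:weight}
w(p)\ge w(1)p^\beta\quad(p\ge1),\qquad w^{-1}(\lambda s)\le\lambda^{1/\beta}w^{-1}(s)\quad(\lambda\ge1).
\end{equation}
Choose $V_n\in\cC_n$ with $\eps_n\le2\dist(V,\cC_n)$. We may then take $R=3\|V\|_\infty$, and
\begin{equation}\label{eq:errors}
\eps_n\le Ce^{-w(p_{n+1})},\qquad r_n\le Ce^{-w(p_{n+1})/4},
\end{equation}
with $C$ uniform on bounded subsets of $\cE_w$. Our last lemma evaluates the sums that arise from Theorem~\ref{thm:asymp}.

\begin{lemma}\label{lem:riemann}
If $\hat\psi\in C_c^\infty(\R)$, then
\[
\limsup_{m\to\infty}\ \sup_{n\ge m}\ \frac\pi{p_n}\sum_{k\in\Gamma_{p_n}^+\setminus\Gamma_{p_m}}\rho_m(k)\le\langle\psi,|Q|\psi\rangle .
\]
\end{lemma}

\begin{proof}
Fix $K\ge1$ and $\ell_0$. By \eqref{eq:tail} with period $p_n$, the labels $k>K$ contribute $O(K^{-3})$. For $\ell_0\le\ell<m$, $k\le K$ and $k\notin\Gamma_{p_m}$, Lemma~\ref{lem:stable}(a) with period $p_{\ell+1}$ gives
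\[
|\rho_{\ell+1}(k)-\rho_\ell(k)|\le C_K\,p_{\ell+1}e^{-w(p_{\ell+1})/2}\,d_{p_{\ell+1}}(k)^{-1/2}.
\]
Comparison with an integral on each of the $O(Kp_{\ell+1})$ cells of $\Gamma_{p_{\ell+1}}$ shows that
\[
\frac\pi{p_n}\sum_{k\in\Gamma_{p_n}^+\setminus\Gamma_{p_{\ell+1}},\ k\le K}d_{p_{\ell+1}}(k)^{-1/2}\le C_K\,p_{\ell+1}^{1/2}.
\]
So replacing $\rho_m$ by $\rho_{\ell_0}$ for $k\le K$ costs at most $C_K\sum_{\ell>\ell_0}p_\ell^{3/2}e^{-w(p_\ell)/2}$. On $(0,K]$, the function $\rho_{\ell_0}$ is nonnegative, bounded and continuous off a finite set. Its Riemann sums converge to $\int_0^K\rho_{\ell_0}$, which is at most $\langle\psi,|Q_{\ell_0}|\psi\rangle$ by \eqref{eq:density}. Now let $\ell_0\to\infty$, using \eqref{eq:absQ}, and then let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $Q$ is given by Lemma~\ref{lem:Q}. If $w(p)\ge\eta p$ for large $p$, then $p_{n+1}\eps_n=O(e^{-\eta p_n})$ by \eqref{eq:errors}, and Lemma~\ref{lem:nonzero} applies. It remains to prove \eqref{eq:main}.

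For large $t$, write $P=P(t)$ and define $N$ by
\[
w(p_N)\le4\log t<w(p_{N+1}).
\]
Then $p_N\le4^{1/\beta}P$ by \eqref{eq:weight}. By \eqref{eq:integral}, \eqref{eq:compare} and \eqref{eq:errors},
\begin{equation}\label{eq:reduce}
\Big\|\Big(\frac1tX_H(t)-Q\Big)\psi-(A_N(t)-Q_N)\psi\Big\|\le\frac Ct\|\psi\|_\cD .
\end{equation}
Theorem~\ref{thm:uniform} now yields
\begin{equation}\label{eq:apriori}
\Big\|\frac1tX_H(t)\psi-Q\psi\Big\|^2\le C\,\frac{P(t)}t\,\|\psi\|_\cD^2
\end{equation}
for large $t$, uniformly on bounded subsets of $\cE_w$. The square roots of both sides of \eqref{eq:main} are therefore continuous seminorms on $\cD$. By density, we may assume $\hat\psi\in C_c^\infty(\R)$.

Fix $\delta\in(0,1)$, and define $m\le n\le N$ by
\[
p_m\le\delta P<p_{m+1},\qquad w(p_n)\le(1+\delta)\log t<w(p_{n+1}).
\]
All three indices tend to infinity with $t$, and $p_n\le(1+\delta)^{1/\beta}P$. By \eqref{eq:weight} and \eqref{eq:errors}, we have $\log t/\log p_N\to\infty$, and $\|V_N-V_m\|_\infty\le Ce^{-w(\delta P)}\le p_N^{-4}$ for large $t$. So Theorem~\ref{thm:asymp} applies to $(V_N,V_m,p_N,t)$ along any sequence $t\to\infty$:
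\[
t\|(A_N(t)-Q_N)\psi\|^2=\sum_{k\in\Gamma_{p_N}^+}\rho_m(k)F\big(tg_{V_N}(k)/2\big)+o(P).
\]
We split the sum into three parts.

If $k\notin\Gamma_{p_n}$, the gap of $V_n$ with label $k$ is closed, so $g_{V_N}(k)\le2\|V_N-V_n\|_\infty\le Ct^{-1-\delta}$. Since $F(a)\le\pi a$, \eqref{eq:tail} shows that these labels contribute $O(t^{-\delta}P)$.

The labels $k\in\Gamma_{p_m}$ contribute at most $Cp_m\le C\delta P$, by \eqref{eq:tail} with period $p_m$. Here $C$ does not depend on $\delta$.

For $k\in\Gamma_{p_n}\setminus\Gamma_{p_m}$, we use $F\le\pi\gamma$ and Lemma~\ref{lem:riemann}. These labels contribute at most $\gamma p_n\big(\langle\psi,|Q|\psi\rangle+o(1)\big)$.

In view of \eqref{eq:reduce}, the left side of \eqref{eq:main} is at most
\[
(1+\delta)^{1/\beta}\gamma\langle\psi,|Q|\psi\rangle+C\delta .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Proof of optimality}\label{sec:sharp}

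To saturate \eqref{eq:main}, we open many gaps at once, all to the same length. The perturbation is built from squares of Bloch waves, whose biorthogonality is familiar from inverse spectral theory \cite{PoschelTrubowitz}.

\begin{lemma}\label{lem:open}
Let $\tilde V$ be continuous and $q$-periodic, and let $J$ be a finite union of compact intervals in $(0,\infty)\setminus\Gamma_q$. There are $c,C>0$ with the following property. For each positive integer multiple $p$ of $q$, there is a real continuous $p$-periodic $W$ with $\|W\|_\infty\le Cp$ such that
\[
|g_{\tilde V+\alpha W}(k)-2\alpha|\le C\alpha^2p^3\qquad\text{for }k\in J\cap\Gamma_p\text{ and }0<\alpha\le cp^{-2}.
\]
\end{lemma}

\begin{proof}
Let $U_k$ and $v(k)$ be the Bloch waves and speeds of $\tilde V$. For $k\in J$, the quantities $\|U_k\|_\infty$, $\|U_k'\|_\infty$ and $1/v(k)$ are uniformly bounded. Define
\[
W:=\sum_{k\in J\cap\Gamma_p}\frac1{v(k)}\Big(U_k^2+\overline{U_k}^{\,2}\Big)' .
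\]
This function is real, continuous and $p$-periodic, and $\|W\|_\infty\le Cp$.

Write $[\,\cdot\,]$ for the mean value. Let $a,b$ be two of the functions $U_k,\overline{U_k}$, $k\in J\cap\Gamma_p$, with energies $E_a,E_b$, and let $\omega=ab'-a'b$. The functions $a^2$, $b^2$ and $\omega^2$ are $p$-periodic, so integration by parts gives $[a^2(b^2)']=[ab\,\omega]$. If $E_a\ne E_b$, then
\[
ab\,\omega=\frac{(\omega^2)'}{2(E_a-E_b)}
\]
has mean zero. If $a=b$, then $\omega=0$. If $a=U_k$ and $b=\overline{U_k}$, then $\omega=-iv(k)$ and $[ab]=1$. Distinct labels have distinct energies, so $[U_k^2W]=-i$ for each $k\in J\cap\Gamma_p$.

The functions $U_k,\overline{U_k}$ are an orthonormal basis for a double eigenvalue of $D^2+\tilde V$ on $\cH_{2p,0}$. In this basis, the compression of $W$ has equal diagonal entries and off-diagonal entries of modulus one. Its eigenvalues therefore differ by $2$. By Lemma~\ref{lem:three}, the double eigenvalue is at distance at least $v(k)/(6p)$ from the others. First-order degenerate perturbation theory thus gives the splitting $2\alpha$, with an error $O(p\|\alpha W\|_\infty^2)=O(\alpha^2p^3)$.
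\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first record two facts about $\cE_w$. The periodic potentials $\bigcup_m\cC_m$ are dense, because the approximants chosen before \eqref{eq:errors} satisfy
\[
\|V-V_m\|_w\le C\sup_{n\ge m}e^{w(p_{n+1})}\dist(V,\cC_n)\to0 .
\]
Next, for $\psi\in\cD$ and fixed $t$, the map $V\mapsto X_{H_V}(t)\psi$ is continuous by Lemma~\ref{lem:prop}. By \eqref{eq:apriori}, $V\mapsto Q_V\psi$ is a locally uniform limit of continuous maps, so it is continuous. This extends to $\psi\in H^1(\R)$ because $\|Q_V\psi\|\le2\|\Lambda\psi\|$. As in \eqref{eq:absQ}, $V\mapsto\langle\psi,|Q_V|\psi\rangle$ is then continuous as well.

For $\hat\psi\in C_c^\infty(\R)$ and an integer $j\ge2$, let $\mathcal O(\psi,j)$ be the set of $V\in\cE_w$ for which there is a $t>j$ with
\begin{equation}\label{eq:O}
\frac t{P(t)}\Big\|\frac1tX_{H_V}(t)\psi-Q_V\psi\Big\|^2>\gamma\langle\psi,|Q_V|\psi\rangle-\frac1j .
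\end{equation}
This set is open. To show that it is dense, fix $\tilde V\in\cC_m$. By \eqref{eq:density}, we can choose $J$ as in Lemma~\ref{lem:open}, with $q=p_m$, so that
\[
\gamma\int_J\rho_{\tilde V}\,\dd k>\gamma\langle\psi,|Q_{\tilde V}|\psi\rangle-\frac1{2j}.
\]
Let $a_*>0$ be a point where $F$ attains its maximum $\pi\gamma$. For $p=p_n$ with $n\to\infty$, take $W$ from Lemma~\ref{lem:open}, and set
\[
\alpha:=p^{-2}e^{-w(p)},\qquad V:=\tilde V+\alpha W,\qquad t:=a_*/\alpha .
\]
Since $W\in\cC_n$, we have $\|V-\tilde V\|_w\le(1+e^{w(p)})\|\alpha W\|_\infty\le C/p\to0$. Also $\log t=w(p)+2\log p+O(1)$, so \eqref{eq:weight} gives $P(t)/p\to1$. By Lemma~\ref{lem:open}, $tg_V(k)/2\to a_*$ uniformly for $k\in J\cap\Gamma_p$.

The hypotheses of Theorem~\ref{thm:asymp} hold for large $n$. Keeping only the labels in $J$, we find
\[
t\|A_V(t)\psi-Q_V\psi\|^2\ge(\pi\gamma+o(1))\sum_{k\in J\cap\Gamma_p}\rho_{\tilde V}(k)+o(p)=p\Big(\gamma\int_J\rho_{\tilde V}\,\dd k+o(1)\Big).
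\]
By \eqref{eq:integral} and the convergence $\langle\psi,|Q_V|\psi\rangle\to\langle\psi,|Q_{\tilde V}|\psi\rangle$, the inequality \eqref{eq:O} holds for large $n$. So $\mathcal O(\psi,j)$ is dense.

Intersect the sets $\mathcal O(\psi,j)$ over all $j\ge2$ and over a countable dense subset of $\cD$ consisting of states with $\hat\psi\in C_c^\infty(\R)$. By Baire's theorem, the result is a dense $G_\delta$. For $V$ in this set, \eqref{eq:main} is an equality on a dense set of states. Both sides are continuous on $\cD$, so equality holds for every $\psi\in\cD$.
\end{proof}

\section{Appendix}\label{sec:appendix}

We prove the bound used in Lemma~\ref{lem:nonzero}, in the notation of Section~\ref{sec:main}. The use of the Cayley--Hamilton identity over two periods goes back to Gordon \cite{Gordon}.

\begin{lemma}\label{lem:disc}
Suppose $p_n\eps_n=O(e^{-\eta p_n})$ for some $\eta>0$, and let $\Delta_n$ be the discriminant of $V_n$ for the period $p_n$. For all $E_*\in\R$ and $\delta>0$, there is a $C$ such that, for all large $n$,
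\[
|\Delta_n'(E)|\le Cp_ne^{\delta p_n},\qquad E\in\sigma(H_n)\cap(-\infty,E_*].
\]
\end{lemma}

\begin{proof}
The spectra of $H$ and $H_n$ lie within $\eps_n$ of each other, so we may assume that $\Sigma:=\sigma(H)\cap(-\infty,E_*+1]$ is nonempty. Let $T(x,\ell;E)$ and $T_n(x,\ell;E)$ be the transfer matrices of $V$ and $V_n$ from $x$ to $x+\ell$. The function
\[
M(\ell):=\sup\{\|T(x,\ell;E)\|:x\in\R,\ E\in\Sigma\}
\]
is submultiplicative, locally bounded and at least $1$. Hence there is a $\zeta\ge0$ such that, for every $\delta>0$,
\[
e^{\zeta\ell}\le M(\ell)\le C_\delta e^{(\zeta+\delta)\ell},\qquad\ell\ge0 .
\]
Let $E\in\Sigma$, $|E-\tilde E|\le\eps_n$ and $\ell\le2p_n$. Iterating the variation of constants formula gives
\begin{equation}\label{eq:transfer}
\|T_n(x,\ell;\tilde E)-T(x,\ell;E)\|\le C_\delta e^{(\zeta+\delta)\ell}\big(e^{2C_\delta\eps_n\ell}-1\big)\le C_\delta'e^{(\zeta+\delta)\ell-\eta p_n}.
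\end{equation}

Given $E\in\Sigma$, choose such an $\tilde E$ in $\sigma(H_n)$. The matrix $B=T_n(x,p_n;\tilde E)$ has determinant $1$ and trace in $[-2,2]$, so
\[
\|T_n(x,2p_n;\tilde E)\|=\|B^2\|\le2\|B\|+1 .
\]
Using \eqref{eq:transfer} with $\ell=p_n$ and $\ell=2p_n$, we obtain
\[
e^{2\zeta p_n}\le M(2p_n)\le C_\delta''\big(e^{(\zeta+\delta)p_n}+e^{(2\zeta+2\delta-\eta)p_n}\big).
\]
For $\delta<\eta/2$, letting $n\to\infty$ forces $\zeta\le\delta$. Thus $\zeta=0$.

For large $n$, every $\tilde E\in\sigma(H_n)$ with $\tilde E\le E_*$ lies within $\eps_n$ of $\Sigma$. By \eqref{eq:transfer}, $\|T_n(x,\ell;\tilde E)\|\le Ce^{\delta\ell}$ for $\ell\le p_n$. Differentiating the monodromy matrix in the energy, we conclude that
\[
|\Delta_n'(\tilde E)|\le2\int_0^{p_n}\|T_n(x,p_n-x;\tilde E)\|\,\|T_n(0,x;\tilde E)\|\,\dd x\le Cp_ne^{\delta p_n}.\qedhere
\]
\end{proof}

\end{document}
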